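\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}

\begin{document}

\title{Direct correlation function for multi--Yukawa hard--core
systems to all orders in the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Ornstein--Zernike equation with the hard--core $n$--Yukawa
closure is treated without linearization. The direct correlation
function is written as a sum of $n$ explicit terms with one
parameter each, and a finite algebraic test selects the physical
parameters. For arbitrary $n$ and arbitrary signs of the amplitudes
we determine where the solution exists and bound the error of its
inverse temperature series uniformly in $n$. For attractive
amplitudes the series is proved to converge geometrically wherever
a solution exists, and also on the spinodal.
\end{abstract}

\maketitle

Few models of a dense fluid can be handled analytically, and those
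that can are used again and again as input for theories of
scattering, interfaces and phase equilibria. The quantity usually
needed there is the direct correlation function (DCF) $C(r)$
\cite{Hans}. Hard spheres with a tail made of $n$ Yukawa terms are
especially convenient, since such sums imitate a wide range of
interactions.

In the mean spherical approximation (MSA) the Ornstein--Zernike (OZ)
equation for this model becomes an algebraic problem. Waisman
\cite{Wais} solved the case $n=1$. H{\o}ye and Blum \cite{HoBl}
obtained $2n+2$ equations by Baxter's factorization \cite{Baxt}, and
Ginoza, Blum and coworkers reduced them to one equation per Yukawa
term \cite{Ginoza,BlUb,BlAr}. These equations have many roots.
Pastore \cite{Past} showed that the acceptable solution is unique
and can be recognized from the zeros of the transcendental Baxter
function. In practice the branch is chosen by a numerical test
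\cite{Liu} or by continuity from zero density. The latter is adopted
as a working hypothesis in \cite{BlAr}, where convergence of an
iteration for attractive tails is reported without proof. The
spinodal and the critical region are understood analytically for
$n=1$ \cite{Cumm}; see \cite{Skel} for recent numerical work.

One can avoid the choice of a root by expanding in the inverse
temperature $\beta$. For $n=1$ several orders are known
\cite{HSW,HenB,Duh}. For arbitrary $n$ the DCF linear in $\beta$
follows from the first--order theory of Tang and Lu \cite{TL}, and
it was given in closed form by Tareyeva and Ryzhov \cite{TR}. For
general $n$ we know of no proof of where the solution exists or of
how far the expansion converges.

Here we extend the formula of \cite{TR} to all orders and address
both questions. The main tool is to regard the Baxter function as
the Jost function of a Schr\"odinger equation. This gives the DCF,
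the rule for choosing the root and the domain of existence
(Theorem~1). It also shows that the expansion has nonnegative
coefficients in suitable variables, which controls its convergence
(Theorem~2). All statements concern the MSA equations, and
positivity of the pair distribution function outside the core is
not asserted.

We take the core diameter as the unit of length. Let $\rho$ be the
density, $\eta=\pi\rho/6\in(0,1)$ and $0<z_1<\dots<z_n$. The problem
is
\begin{gather}
h(r)=C(r)+\rho\int d{\bf r}'\,C(r')\,h(|{\bf r}-{\bf r}'|),
\label{OZ}\\
h(r)=-1,\qquad r<1,\label{core}\\
C(r)=\sum_{j=1}^n\frac{K_j}{r}e^{-z_j(r-1)},\qquad r>1,
\label{tail}
\end{gather}
where $K_j=-\beta\epsilon_j$, so that $K_j>0$ means attraction. We
call a solution \emph{regular} if $C$ is real and bounded and its
Fourier transform obeys $1-\rho\tilde C(k)>0$ for all real $k$. Then
$S=(1-\rho\tilde C)^{-1}=1+\rho\tilde h$ is bounded, and $C$ and $h$
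are square integrable. We write $\chi=1-\rho\tilde C(0)$ for the
inverse compressibility. For $K=0$ the solution in the core is
\cite{WT}
\begin{equation*}
C_{HS}=\frac{6\eta(1+\eta/2)^2r-(1+2\eta)^2(1+\eta r^3/2)}
{(1-\eta)^4}.
\end{equation*}

Take two regular solutions, mark the second by a hat, and put
$\Delta=\rho C-\hat\rho\hat C$. Since
$S-\hat S=S\hat S\tilde\Delta$, Parseval's formula gives
\begin{equation}
\int\frac{d{\bf k}}{(2\pi)^3}\,S\hat S\,\tilde\Delta^2
=\int d{\bf r}\,(\rho h-\hat\rho\hat h)\,\Delta .
\label{comp}
\end{equation}
If $\rho K_j=\hat\rho\hat K_j$ for all $j$, then $\Delta$ vanishes
outside the core and the right side equals
$(\rho-\hat\rho)(\chi-\hat\chi)$. For $\rho=\hat\rho$ this recovers
the known uniqueness \cite{Past}. For $\rho\ne\hat\rho$ it shows
that \emph{$\chi$ does not decrease with $\eta$ along a line $\eta
K={\rm const}$}.

In Baxter's method one writes $1-\rho\tilde C(k)=Q(s)Q(-s)$ with
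$s=ik$, where $Q$ is analytic and has no zeros for ${\rm
Re}\,s\ge0$. We shall obtain $Q$ as the value $\psi(0)$ of a
solution of
\begin{equation}
\psi''=[s^2-2(\ln\tau)'']\,\psi,\qquad \tau=1-8\eta x^3,
\label{Schr}
\end{equation}
on $0\le x\le1/2$. This potential comes from the Gel'fand--Levitan
construction with a kernel of rank one \cite{CS}. We need only the
following fact, which is checked by substitution. For $s\ne0$ the
general solution is
\begin{equation}
\psi=X+\frac{24\eta x}{s^2\tau}\,(xX'-X),\qquad X''=s^2X .
\label{gen}
\end{equation}
In particular, $\psi(0)=X(0)$ and
$\psi'(0)=X'(0)-24\eta X(0)/s^2$.

Let $\psi_0$ correspond to $X=\sinh(sx)/s$, so that $\psi_0(0)=0$
and $\psi_0'(0)=1$. Its end values $B=\psi_0(1/2)$ and
$A=\psi_0'(1/2)$ are
\begin{gather}
B(s)=\frac{\sinh(s/2)}{s}+6\xi J,\qquad A(s)=\theta B+s^2J,
\label{AB}\\
J(s)=\frac{s\cosh(s/2)-2\sinh(s/2)}{s^3},\nonumber\\
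\xi=\frac{\eta}{1-\eta},\qquad \theta=2+6\xi .\nonumber
\end{gather}
The even entire functions $A$ and $B$ have no common zero. For real
$s$ both $B$ and $J$ are positive. Green's identity gives
\begin{equation}
{\rm Im}(A\bar B)={\rm Im}(s^2)\int_0^{1/2}|\psi_0|^2dx,
\label{Green}
\end{equation}
and hence $A/B$ increases for real $s>0$. We put
\begin{equation}
Q_0(s)=e^{-s/2}(A+sB),\qquad b(s)=\frac{B}{A+sB}.
\label{Qb}
\end{equation}
For $s>0$ the function $b$ decreases and $0<b<1/s$. We shall also
use the polynomials
\begin{gather*}
P(s)=s^2+6\xi(s-2),\\
T(s;\mu)=(\theta+\mu)P(s)+s^2(s-2).
\end{gather*}
They separate the exponentials in (\ref{AB}): for any number $\mu$,
\begin{equation}
2s^3(A+\mu B)=e^{s/2}T(s;\mu)-e^{-s/2}T(-s;\mu).
\label{split}
\end{equation}

The tail will enter through a rational boundary condition at
$x=1/2$, as for Bargmann potentials \cite{CS}. Let
$\Pi(s)=\prod_j(s+z_j)$. Let $D$ be a real monic polynomial of
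degree $n$ with all zeros in ${\rm Re}\,s<0$ (a Hurwitz polynomial).
There is exactly one polynomial $N=sD+E$ with $\deg E<n$ such that
\begin{equation}
N(s)D(-s)-N(-s)D(s)=2s\,\Pi(s)\Pi(-s).
\label{ND}
\end{equation}
Indeed, this prescribes for $E(s)D(-s)-E(-s)D(s)$ an odd polynomial
of degree less than $2n$, which gives $n$ linear equations for $n$
coefficients. The homogeneous system has only the zero solution,
because $D(s)$ and $D(-s)$ are coprime.

Define $\mu(s)=N/D=s+O(1/s)$, $\mu_j=\mu(z_j)$, $f=D/\Pi$ and
$U=f(s)f(-s)$. Then (\ref{ND}) reads $\mu(s)-\mu(-s)=2s/U$. Define
also
\begin{align*}
W&=\tfrac12U[\mu(s)+\mu(-s)]=U\mu-s,\\
Y&=U\mu(s)\mu(-s)=U\mu^2-2s\mu .
\end{align*}
The functions $U,W,Y$ are even and rational, their only possible
poles are simple ones at $\pm z_j$, and $W^2-UY=s^2$. Their residues
and their behavior at infinity give, with some real numbers $p_j$,
\begin{gather}
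U=1+\sum_j\frac{p_j}{s^2-z_j^2},\qquad
W=\sum_j\frac{p_j\mu_j}{s^2-z_j^2},\nonumber\\
Y=-s^2+\sum_jp_j+\sum_j\frac{p_j\mu_j^2}{s^2-z_j^2}.
\label{UWY}
\end{gather}

Now let $\psi$ solve (\ref{Schr}) with $\psi(1/2)=e^{-s/2}f(s)$ and
$\psi'(1/2)=-\mu(s)\psi(1/2)$. Its Wronskian with $\psi_0$ gives
\begin{equation}
Q(s)\equiv\psi(0)=e^{-s/2}f(s)\,[A(s)+\mu(s)B(s)],
\label{Q}
\end{equation}
and therefore
\begin{multline}
Q(s)Q(-s)=UA^2+2WAB+YB^2\\
=A^2-s^2B^2+\sum_jp_j\Big[B^2+\frac{(A+\mu_jB)^2}{s^2-z_j^2}\Big].
\label{QQ}
\end{multline}
We call a Hurwitz polynomial $D$ \emph{admissible} if
$\theta+\mu(0)>0$ and \emph{marginal} if $\theta+\mu(0)=0$. Let us
show that every admissible $D$ produces a regular solution.

First, $Q$ has no zeros for ${\rm Re}\,s\ge0$. In the first quadrant
${\rm Im}\,\mu$ is harmonic. It vanishes on the real axis, equals
$k/|f(ik)|^2$ at $s=ik$, and is ${\rm Im}\,s+o(1)$ at infinity. So
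it is nonnegative there, and by the Cauchy--Riemann equations $\mu$
does not decrease for real $s\ge0$. For such $s$ we get
$A+\mu B=(\theta+\mu)B+s^2J>0$. At a zero of $A+\mu B$ with ${\rm
Im}\,s>0$ we would have $B\ne0$ and ${\rm Im}(A\bar B)+|B|^2{\rm
Im}\,\mu=0$. This is impossible. Both terms are nonnegative, the
first is positive inside the quadrant by (\ref{Green}), and the
second is positive on the imaginary axis. Complex conjugation covers
${\rm Im}\,s<0$.

Second, we check the core condition. Matching (\ref{gen}) at $x=1/2$
shows that $\psi$ corresponds to
$X=\alpha_1e^{-sx}+\alpha_2e^{s(x-1)}$ with rational
$\alpha_{1,2}(s)$. Comparing $X(0)=Q$ with (\ref{split}) we find
\begin{align*}
\alpha_1&=f\,T(s;\mu(s))/(2s^3)=1+O(s^{-1}),\\
\alpha_2&=-f\,T(-s;\mu(s))/(2s^3)=O(s^{-2}),
\end{align*}
where the last estimate uses $\theta=2+6\xi$. Put
$m(s)=\psi'(0)/\psi(0)$. The function
\begin{equation}
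H(s)=\frac{m(s)+s}{24\eta}
=-\frac1{s^2}+\frac{s\,\alpha_2(s)\,e^{-s}}{12\eta\,Q(s)}
\label{H}
\end{equation}
is analytic for ${\rm Re}\,s\ge0$ by the first expression and is
$O(1/s)$ there by the second. By the Paley--Wiener theorem
\cite{Rudin} it is the Laplace transform of a square integrable
function, which we call $rh(r)$. Since $H+s^{-2}=e^{-s}O(1/s)$ for
${\rm Re}\,s\ge1$, the same theorem gives (\ref{core}).

Third, we identify the DCF. The Wronskian of the solutions $\psi$
for $s$ and $-s$, taken at both ends of the interval, gives
$Q(s)Q(-s)[m(-s)-m(s)]=2s$. Hence for $s=ik$
\begin{equation*}
1+\rho\tilde h=1+\frac{12\eta}{s}[H(-s)-H(s)]=\frac1{Q(s)Q(-s)} .
\end{equation*}
So (\ref{OZ}) holds with $\rho\tilde C=1-|Q(ik)|^2=O(k^{-2})$. Both
$C$ and $h$ are square integrable, their convolution is bounded, and
thus $C$ is bounded in the core. The $j$th term of (\ref{tail}),
extended to all $r$, contributes $24\eta K_je^{z_j}/(z_j^2-s^2)$ to
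$\rho\tilde C$. It accounts for the poles of (\ref{QQ}) at $\pm z_j$
if
\begin{equation}
24\eta K_je^{z_j}=p_j\,[A(z_j)+\mu_jB(z_j)]^2 .
\label{K}
\end{equation}
After these terms are subtracted, $\rho\tilde C$ is entire, of
exponential type at most one, and $O(k^{-2})$. By the Paley--Wiener
theorem the remainder is supported in the core. Thus $D$ gives a
regular solution with the amplitudes (\ref{K}).

Note that $C$ determines $D$. The function $B(ik)$ has infinitely
many real zeros, and at these (\ref{QQ}) reduces to $UA^2$ with
$A\ne0$. This fixes the rational function $U$ and its Hurwitz factor
$D$.

To see which states are reached we need two properties of the map
$D\mapsto K$ defined by (\ref{K}).

(a) \emph{At fixed $\eta$ its Jacobian is nonzero at every
admissible or marginal $D$.} Suppose that $\delta K=0$ in a
direction $\delta D$, $\deg\delta D<n$. Since $\theta$ grows with
$\eta$, we can choose $\eta_\varepsilon\to\eta$ at which both $D$
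and $D+\varepsilon\,\delta D$ are admissible. For this pair the
right side of (\ref{comp}) is
\begin{equation*}
4\pi\rho_\varepsilon^2\sum_je^{z_j}(K_j-\hat K_j)
[H(z_j)-\hat H(z_j)]=o(\varepsilon^2).
\end{equation*}
Here we used that $K_j$ and $H(z_j)$ are smooth in $(D,\eta)$,
because $Q(z_j)>0$ in the marginal case too. Dividing by
$\varepsilon^2$ and applying Fatou's lemma, we get
$\delta|Q(ik)|^2=0$ for all $k$. The zeros of $B$ then give $\delta
U=0$, that is $\delta D(s)D(-s)=-D(s)\delta D(-s)$. By coprimality
$\delta D=0$.

(b) \emph{If the states $(\eta,K)$ of a sequence of admissible $D$
converge, with the limit of $\eta$ in $(0,1)$, then a subsequence
tends to an admissible or marginal $D$.} Put $\nu_j=\theta+\mu_j>0$.
The bracket in (\ref{K}) equals $\nu_jB(z_j)+z_j^2J(z_j)$, so
$p_j(1+\nu_j)^2$ is bounded. By (\ref{UWY}) the polynomials
$D(s)D(-s)$ and $N(s)N(-s)$ have bounded coefficients. Hence the
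monic polynomials $D$ and $N$ have bounded zeros, and a subsequence
converges. The limit satisfies (\ref{ND}) and $\theta
D(0)+N(0)\ge0$. The limiting $D$ has nonnegative coefficients and no
zeros with ${\rm Re}\,s>0$. A zero at $ik\ne0$ would be accompanied
by one at $-ik$, contrary to (\ref{ND}). The linear term of
(\ref{ND}) reads $N'(0)D(0)-N(0)D'(0)=\Pi(0)^2$. If $D(0)=0$, then
$N(0)\ge0$ and the left side is not positive, which is again a
contradiction. So the limit is a Hurwitz polynomial.

It is convenient to introduce $b_j=b(z_j)$ and
\begin{equation}
w_j=\frac{24\eta K_j}{Q_0(z_j)^2},\quad
\gamma_j=z_j-\mu_j,\quad y_j=\frac1{1-b_j\gamma_j}.
\label{wy}
\end{equation}
Then (\ref{K}) becomes $p_j=w_jy_j^2$. At $D=\Pi$ we have
$\mu(s)=s$, $p=\gamma=0$, $Q=Q_0$ and $C=C_{HS}$. The map $D\mapsto
p$ is locally invertible there, since $\delta U=0$ implies $\delta
D=0$. By the implicit function theorem an admissible $D$ exists for
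all small $w$, uniformly in $0\le b_j\le1/z_j$.

Now fix the products $\eta K_j$. As $\eta\to1$ we have
$Q_0(z_j)\to\infty$ and $w\to0$. So admissible polynomials exist on
a maximal interval $(\eta_*,1)$. Suppose that $\eta_*>0$. By (b)
there is a limiting $D$ at $\eta_*$. It is marginal, since otherwise
(a) would extend the interval. Therefore $\chi=Q(0)^2\to0$, and the
monotonicity of $\chi$ excludes any regular solution with
$\eta\le\eta_*$. Together with uniqueness, this shows that
\emph{every} regular solution comes from an admissible $D$. By (a)
the regular states form an open set, on which $D$ is analytic in
$(\eta,K)$.

If all $K_j\le0$, then all $p_j\le0$. The relation $W(0)=U(0)\mu(0)$
and the monotonicity of $\mu$ give
\begin{equation*}
\mu(0)=-\sum_jp_j\,[\mu_j-\mu(0)]/z_j^2\ge0 .
\end{equation*}
In this case no marginal $D$ exists, and $\eta_*=0$.

The polynomial $D$ can be eliminated. Insert (\ref{UWY}) in the
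identity $U\mu^2-2W\mu+Y=0$ and let $s\to z_i$. We obtain $n$
equations for the $\gamma_i$:
\begin{equation}
\gamma_i(2z_i-\gamma_i)=\sum_jw_jy_j^2
+\sum_{j\ne i}w_jy_j^2\frac{(\mu_i-\mu_j)^2}{z_i^2-z_j^2}.
\label{sys}
\end{equation}
The numbers $-\gamma_i/2$ play the role of the scaling parameters of
\cite{BlUb,BlAr}, but (\ref{sys}) needs no auxiliary matrix
inversion.

Conversely, let all $K_j\ne0$ (vanishing terms can be dropped), and
take a real root of (\ref{sys}). Form $U$ and $W$ from (\ref{UWY})
with $p_j=w_jy_j^2$, and put
\begin{equation}
\mu(s)=[s+W(s)]/U(s).
\label{mu}
\end{equation}
Then $\mu(z_j)=\mu_j$, $\mu=s+O(1/s)$ and $\mu(s)-\mu(-s)=2s/U$.
Suppose that $\mu$ has no poles for ${\rm Re}\,s\ge0$. The even
function $U$ then has no zeros on the imaginary axis, so
$U\Pi(s)\Pi(-s)=D(s)D(-s)$ with a Hurwitz $D$. The function
\begin{equation*}
N=\mu(s)D(s)=\mu(-s)D(s)+\frac{2s\,\Pi(s)\Pi(-s)}{D(-s)}
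\end{equation*}
has no poles in either half--plane. It is thus the polynomial in
(\ref{ND}), and the root comes from $D$.

It remains to invert the Fourier transform. For
$\delta C=C-C_{HS}$, the function $-\rho\,\delta\tilde C$ is the sum
over $j$ in (\ref{QQ}), and
\begin{equation*}
12\eta\,r\,\delta C(r)=\frac1{2\pi i}\int
s\rho\,\delta\tilde C\,e^{-sr}ds
\end{equation*}
along a vertical line with $0<{\rm Re}\,s<z_1$. For $r>1$ all terms
are closed to the right and give (\ref{tail}). For $r<1$ the term
proportional to $e^s$ is closed to the left instead. By
(\ref{split}), inside the core
\begin{equation*}
r\,\delta C=\sum_j\Big[K_je^{-z_j(r-1)}
-\frac{p_j}{48\eta}\sum{\rm Res}\,\frac{F_je^{-sr}}{s^5}\Big],
\end{equation*}
where $F_j=e^s[P^2+T(s;\mu_j)^2/(s^2-z_j^2)]$ and the poles are $0$
and $\pm z_j$. With $\omega_j=\nu_j^2/z_j^2-1$ and
\begin{equation*}
\kappa_j=(2+3\xi)\omega_j-4\nu_j/z_j^2-12\xi\nu_j^2/z_j^4,
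\end{equation*}
the expansion at the origin is
\begin{equation*}
F_j=12\xi\,[-12\xi\omega_j+\kappa_js^2+(1+\xi)\omega_js^3]+O(s^4).
\end{equation*}
We express $K_j$ through $T_j^\pm=T(\pm z_j;\mu_j)$ by (\ref{split})
and (\ref{K}). The term independent of $r$ is fixed by the
boundedness of $C$. This gives, for $r<1$,
\begin{widetext}
\begin{equation}
C(r)=C_{HS}(r)+\sum_{j=1}^nw_jy_j^2\left\{
\frac{\omega_j(1+\eta r^3/2)}{4(1-\eta)^2}
-\frac{\kappa_j\,r}{8(1-\eta)}
+\frac{T_j^-\left[T_j^+(1-e^{-z_jr})
-e^{-z_j}T_j^-\sinh z_jr\right]}{48\eta z_j^6\,r}\right\}.
\label{DCF}
\end{equation}
\end{widetext}
We have proved the following.

\textbf{Theorem 1.} \emph{Let $n$ be arbitrary and let the nonzero
amplitudes $K_j$ have arbitrary signs.}

(i) \emph{On each line $\eta K={\rm const}$ a regular solution
exists exactly for $\eta_*<\eta<1$, with some $\eta_*\in[0,1)$. It
is unique and analytic in the state. If $\eta_*>0$, then $\chi\to0$
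as $\eta\to\eta_*$. If all terms are repulsive, the solution exists
at all temperatures and all $\eta<1$.}

(ii) \emph{A regular solution exists if and only if (\ref{sys}) has
a real root for which the rational function (\ref{mu}) has no poles
in ${\rm Re}\,s\ge0$ and $\mu(0)>-\theta$. There is at most one such
root, and the DCF is then given by (\ref{DCF}).}

Thus the solution is lost only at the spinodal $\chi=0$, and never
through an instability at a nonzero wave number. The test in (ii)
amounts to the Routh--Hurwitz inequalities for the reduced
denominator of (\ref{mu}) and one more inequality. The $j$th term of
(\ref{DCF}) contains only one unknown, $\gamma_j$. Setting all
$\gamma_j=0$ gives the approximation linear in $\beta$ considered in
\cite{TL,TR}.

Let us turn to the higher orders. At $w=\gamma=0$ the Jacobian
matrix of (\ref{sys}) is ${\rm diag}(2z_i)$. So there is a unique
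small root, which is the physical one, and iteration gives its
expansion:
\begin{multline}
\gamma_i=\sum_j\frac{w_j}{z_i+z_j}\\
+\sum_{j,l}\frac{w_jw_l\,[2b_j+(z_i+z_l)^{-1}]}
{(z_i+z_j)(z_j+z_l)}+O(\beta^3).
\label{ser}
\end{multline}
These two terms already give the DCF through order $\beta^3$. Since
$\gamma_jy_j=(y_j-1)/b_j$, the $j$th term of (\ref{DCF}) is $w_j$
times a quadratic polynomial in $y_j$ whose coefficients do not
depend on $\beta$. It is therefore enough to control the series for
the $y_j$.

The signs of its coefficients are not visible in (\ref{sys}). To
find them, consider for $t\ge0$ the equations
\begin{gather}
u_i(t)=e^{-z_it}+\int_0^\infty R_{z_i}(t,t')\,v(t')u_i(t')\,dt',
\label{int}\\
v=2\sum_jw_ju_j^2,\nonumber\\
R_z(t,t')=\frac12\int_{|t-t'|}^{t+t'}e^{-zx}dx+b(z)e^{-z(t+t')}.
\nonumber
\end{gather}
For small complex $w$ they define a contraction on a ball in the
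norm $\max_i\sup_te^{z_1t/2}|u_i(t)|$. The solution is analytic in
$w$ and decays exponentially together with its derivative.
Differentiation gives
\begin{gather*}
u_i''=(z_i^2-v)u_i,\\
u_i(0)-b_i[z_iu_i(0)+u_i'(0)]=1 .
\end{gather*}

These differential equations form Garnier's integrable system
\cite{Garn}, and we use its standard first integrals. In (\ref{UWY})
replace $p_j$, $p_j\mu_j$, $p_j\mu_j^2$ by $w_ju_j^2$,
$-w_ju_ju_j'$, $w_ju_j'^2$. Then the derivatives in $t$ are
\begin{gather}
U'=-2W,\qquad W'=-Y-(s^2-v)U,\nonumber\\
Y'=-2(s^2-v)W .
\label{flow}
\end{gather}
So $W^2-UY$ does not depend on $t$ and equals its value $s^2$ at
$t=\infty$. Put $\mu_i=-u_i'(0)/u_i(0)$. The boundary condition says
that $u_i(0)=y_i$. The vanishing of the residue of $W^2-UY$ at
$s^2=z_i^2$ and $t=0$ is precisely Eq.~(\ref{sys}), first for
$w_i\ne0$ and then by continuity. Hence $u_i(0)$ is the physical
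$y_i$. By (\ref{flow}), the function $\Lambda(t)=-W/U$ at $s=0$
satisfies
\begin{equation}
\Lambda(t)=\int_t^\infty(v+\Lambda^2)\,dt',\qquad
\Lambda(0)=-\mu(0).
\label{Lam}
\end{equation}

Introduce the partial sums $\sigma_i=w_1+\dots+w_i$. With
$u_{n+1}=0$ we have
\begin{equation*}
v=2\sum_i\sigma_i\,(u_i-u_{i+1})(u_i+u_{i+1}).
\end{equation*}
Expand in powers of $\sigma_1,\dots,\sigma_n$. We claim that
\begin{equation}
u_1\ge u_2\ge\dots\ge u_n\ge0
\label{order}
\end{equation}
holds coefficient by coefficient. It holds in degree zero. If it
holds up to degree $l$, the coefficients of $v$ are nonnegative up
to degree $l+1$. The kernel $R_z$ is positive and decreases with
$z$, so (\ref{int}) gives (\ref{order}) in degree $l+1$. It follows
that all $y_i$ have nonnegative Taylor coefficients in the
$\sigma$'s. By (\ref{Lam}) the same is true of $-\mu(0)$.

We can now use Pringsheim's theorem \cite{FS}: a power series with
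nonnegative coefficients and finite radius of convergence is
singular at the positive point of its circle of convergence. For
fixed $\eta$ and $\epsilon_j$, let $[0,\beta_s)$ be the largest
interval of $\beta$ starting at zero on which regular solutions
exist.

Consider first arbitrary signs, and put $\sigma=\max_i|\sigma_i|$.
The term of order $l$ in $y_i$ is bounded in modulus by the same
term of $y_1$ taken at $\sigma_1=\dots=\sigma_n=\sigma$. This is the
one--Yukawa problem $y=(1-b_1\gamma)^{-1}=\sum_lc_l\sigma^l$, where
\begin{equation}
\gamma(2z_1-\gamma)(1-b_1\gamma)^2=\sigma .
\label{one}
\end{equation}
The left side is strictly log--concave on $(0,z_1]$. It reaches its
maximum $w_c$ at the interior point $\gamma_c$ defined by
\begin{equation}
\frac{b_1\gamma_c}{1-b_1\gamma_c}
=\frac{z_1-\gamma_c}{2z_1-\gamma_c}.
\label{gc}
\end{equation}
So $y$ is analytic for $0\le\sigma<w_c$ and has a branch point at
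$w_c$. By Pringsheim's theorem its radius of convergence is $w_c$.
Letting $\sigma\to w_c$, we see that $\sum_{l\ge1}c_lw_c^l$ equals
(\ref{gc}), which is less than $1/2$. This bounds the remainder of
the series for $y_i$ when $\sigma\le w_c$. For $\beta<\beta_s$ the
sum is the physical $y_i$ by analyticity.

Suppose next that all $\sigma_i\ge0$, not all zero. The functions
$y_i$ and $-\mu(0)$ are analytic on $[0,\beta_s)$, so their series
in $\beta$ converge there. The linear term of $-\mu(0)$ is
$\sum_i\sigma_i(z_i^{-1}-z_{i+1}^{-1})>0$, with $z_{n+1}=\infty$.
Since $-\mu(0)<\theta$, the value $\beta_s$ is finite. By (b) there
is a limiting $D$ at $\beta_s$. It is marginal, since otherwise (a)
would extend the interval. Property (a) holds at marginal points as
well, so a locally unique analytic branch passes through this $D$
and continues the physical one. Thus $\beta_s$ is not a singular
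point, and the radius of convergence exceeds $\beta_s$.

Finally, let all terms be attractive, so that the last paragraph
applies at every $\eta$. The continued function $\theta+\mu(0)$ is
analytic in $(\eta,\beta)$ by (a), and its derivative in $\beta$ is
negative. Hence its zero $\beta_s(\eta)$ is continuous. Take any
regular state and move to higher density at fixed $\eta\beta$. By
Theorem~1 all states on the way are regular, so the path never meets
the curve $\beta=\beta_s(\eta)$. Near $\eta=1$, where $w$ is small,
the path has $\beta<\beta_s$. The same must then hold at the initial
state. We arrive at the second result.

\textbf{Theorem 2.} (i) \emph{For arbitrary signs let
$q=\max_i|\sigma_i|/w_c\le1$ and $\beta<\beta_s$. The expansion
$y_i^{[M]}$ through order $\beta^M$ satisfies}
\begin{equation}
|y_i-y_i^{[M]}|\le\tfrac12\,q^{M+1}
\label{err}
\end{equation}
\emph{for all $i$, $M$ and $n$.}

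(ii) \emph{If all $\sigma_i\ge0$, not all zero, then $\beta_s$ is
finite, and the series for $y_i$ and for the DCF have a radius of
convergence strictly larger than $\beta_s$.}

(iii) \emph{If all terms are attractive, a regular solution exists
if and only if $\beta<\beta_s(\eta)$. The series for the DCF
therefore converges geometrically at every regular state and on the
whole spinodal, including the critical point.}

For $M=0$, Eq.~(\ref{err}) controls the error of the linear theory.
The range $q\le1$ is sharp for $n=1$. For purely repulsive tails the
terms of $y_1$ are at least $c_l|w_1|^l$ in modulus. The series then
diverges for $|w_1|>w_c$, although the solution exists. For mixed
signs outside (i) and (ii) we make no claim about the series. In
both cases Theorem~1 still gives the solution.

The compressibility equation of state follows from (\ref{Q}) and
(\ref{QQ}) at $s=0$. If ${\cal P}$ is the pressure, then
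\begin{align}
\beta\Big(\frac{\partial{\cal P}}{\partial\rho}\Big)_\beta
&=\frac{(1+2\eta)^2}{(1-\eta)^4}
-\frac{\sum_jw_jy_j^2\omega_j}{4(1-\eta)^2}\nonumber\\
&=\left[\frac{f(0)\,(\theta+\mu(0))}{2(1-\eta)}\right]^2 .
\label{EOS}
\end{align}
For attractive tails $\theta+\mu(0)$ has a simple zero at $\beta_s$.
So at every density the compressibility diverges as
$(\beta_s-\beta)^{-2}$. This extends to all $n$ the spherical--model
exponent known for $n=1$ \cite{Cumm}. Moreover, truncating the
series in the equation $-\mu(0)=\theta$ gives upper bounds on
$\beta_s$, and these decrease to $\beta_s$ as the order grows.

As an example take $n=2$, with $D=s^2+d_1s+d_2$. Solving (\ref{ND})
we find
\begin{equation*}
\mu_1=d_1-\frac{d_2+z_2^2}{d_1},\qquad
p_1=\frac{(d_2+z_1^2)^2-d_1^2z_1^2}{z_1^2-z_2^2},
\end{equation*}
and $\mu_2$, $p_2$ follow by exchanging $z_1$ and $z_2$. The
polynomial is admissible exactly when $d_1>0$, $d_2>0$ and
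\begin{equation}
d_1d_2(d_1+\theta)>(d_2+z_1^2)(d_2+z_2^2).
\label{two}
\end{equation}
As $(d_1,d_2)$ runs over this region, Eqs.~(\ref{K}) and (\ref{DCF})
give every regular two--Yukawa solution exactly once, with no
spurious roots. The Lennard--Jones--like potential of \cite{TR} has
$z_1=2.68$ and $z_2=14.735$ in our ordering, and it corresponds to
the curve $K_1=-K_2>0$. On the spinodal (\ref{two}) becomes a
quadratic equation for $d_1$, so only one scalar equation for $d_2$
remains.

In conclusion, the full MSA direct correlation function of a
hard--core multi--Yukawa fluid has the same additive form as its
linear approximation, with one parameter per term. The physical
parameters are identified by a finite test, and along each line of
constant $\rho\beta$ they exist from $\eta=1$ down to the spinodal,
or to zero density if there is none. For attractive tails no choice
of root is needed, because the series (\ref{ser}) continued to all
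orders, written for the $y_j$, gives the solution in its whole
domain of existence. This includes the near--critical and
supercritical states for which the linear theory of \cite{TR} was
intended.

\begin{thebibliography}{99}

\bibitem{Hans} J.-P. Hansen and I. R. McDonald, {\it Theory of
Simple Liquids} (Academic, New York, 1986).

\bibitem{Wais} E. Waisman, Mol. Phys. {\bf 25}, 45 (1973).

\bibitem{HoBl} J. S. H{\o}ye and L. Blum, J. Stat. Phys. {\bf 16},
399 (1977).

\bibitem{Baxt} R. J. Baxter, Aust. J. Phys. {\bf 21}, 563 (1968).

\bibitem{Ginoza} M. Ginoza, Mol. Phys. {\bf 71}, 145 (1990).

\bibitem{BlUb} L. Blum, F. Vericat, and J. N. Herrera, J. Stat.
Phys. {\bf 66}, 249 (1992); L. Blum and M. Ubriaco, Mol. Phys. {\bf
98}, 829 (2000); L. Blum and J. A. Hernando,
arXiv:cond-mat/0306379.

\bibitem{BlAr} L. Blum and M. Arias, arXiv:cond-mat/0602477.

\bibitem{Past} G. Pastore, Mol. Phys. {\bf 63}, 731 (1988).

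\bibitem{Liu} Y. Liu, W.-R. Chen, and S.-H. Chen, J. Chem. Phys.
{\bf 122}, 044507 (2005).

\bibitem{Cumm} P. T. Cummings and E. R. Smith, Mol. Phys. {\bf 38},
997 (1979); P. T. Cummings and G. Stell, J. Chem. Phys. {\bf 78},
1917 (1983).

\bibitem{Skel} J. C. Skelton, J. M. Brader, S. M. Tschopp, and B. D.
Goddard, arXiv:2609.03627.

\bibitem{HSW} D. Henderson, G. Stell, and E. Waisman, J. Chem. Phys.
{\bf 62}, 4247 (1975).

\bibitem{HenB} D. Henderson, L. Blum, and J. P. Noworyta, J. Chem.
Phys. {\bf 102}, 4973 (1995).

\bibitem{Duh} D.-M. Duh and L. Mier-y-Ter\'an, Mol. Phys. {\bf 90},
373 (1997).

\bibitem{TL} Y. Tang and B. C.-Y. Lu, J. Chem. Phys. {\bf 99}, 9828
(1993); Y. Tang, J. Chem. Phys. {\bf 118}, 4140 (2003).

\bibitem{TR} E. E. Tareyeva and V. N. Ryzhov, arXiv:1511.08604.

\bibitem{WT} M. S. Wertheim, Phys. Rev. Lett. {\bf 10}, 321 (1963);
E. Thiele, J. Chem. Phys. {\bf 39}, 474 (1963).

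\bibitem{CS} K. Chadan and P. C. Sabatier, {\it Inverse Problems in
Quantum Scattering Theory} (Springer, New York, 1989); V. Bargmann,
Rev. Mod. Phys. {\bf 21}, 488 (1949).

\bibitem{Rudin} W. Rudin, {\it Real and Complex Analysis}
(McGraw-Hill, New York, 1987), Theorems 19.2 and 19.3.

\bibitem{Garn} R. Garnier, Rend. Circ. Mat. Palermo {\bf 43}, 155
(1919).

\bibitem{FS} P. Flajolet and R. Sedgewick, {\it Analytic
Combinatorics} (Cambridge University Press, Cambridge, 2009),
Theorem IV.6.

\end{thebibliography}

\end{document}
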